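\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{asmp}{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nm}{{\sf N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\theta^\star}
\newcommand{\that}{\hat\theta_n}
\newcommand{\Ct}{\widetilde C}
\newcommand{\one}{\mathbf{1}}

\title{Calibrated Gibbs posteriors:\\ concentration rates and finite-sample coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gibbs posterior quantifies uncertainty about a risk minimizer without a statistical model, but its spread depends on a learning rate. Syring and Martin conjectured that choosing this rate by bootstrap calibration of credible regions also yields fast concentration. We prove the conjecture under a standard bound on the local empirical process and a growth condition on the prior. No exponential moments are needed, and the rate adapts to an unknown margin exponent. We then show that the same algorithm can fail to calibrate: for a constrained normal mean, its limiting coverage can be arbitrarily close to zero. Our main result is a repair. With Gaussian bootstrap weights of a fixed, large variance, the calibrated region contains all risk minimizers with at least the nominal probability, in finite samples, for every bounded loss, parameter space and data distribution. Unbounded losses need only a third-moment condition on individual loss differences. The region comes with an observable bound on the excess risk of its points, and the posterior keeps the same concentration rate. Applications include heavy-tailed regression, classification, and the personalized minimum clinically important difference.
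\end{abstract}

\section{Introduction}

Quantiles, regression coefficients and classification boundaries are all minimizers of an expected loss. The Gibbs posterior (Zhang 2006; Bissiri et al.\ 2016) turns a loss and a prior into a distribution for such a quantity, with no likelihood in between. Without a likelihood, the posterior has no natural scale, and one must be supplied through a learning rate.

Two demands are made on the learning rate. For estimation, it should make the posterior concentrate quickly. The values prescribed for this purpose depend on unknown features of the data distribution (Gr\"unwald and Mehta 2020; Syring and Martin 2023). For uncertainty quantification, it should make credible regions cover the target at their nominal frequency. The {\em general posterior calibration} (GPC) algorithm of Syring and Martin (2019) tunes it to that end by the bootstrap. Can one data-driven learning rate do both jobs?

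Syring and Martin (2023, Sec.~7) conjectured that it can, and in particular that the learning rates returned by GPC give fast concentration. The coverage half of the question is not settled either, since the justification of GPC rests on asymptotic normality.

The minimum clinically important difference (MCID) shows what is at stake. It is the cutoff on a diagnostic score that best predicts whether a patient reports an improvement, so it minimizes a misclassification rate. How fast it can be learned depends on an unknown margin exponent, and its estimator is not asymptotically normal. If the cutoff varies with patient covariates, then it is also infinite-dimensional. These features make a Gibbs posterior attractive, and they also remove the existing argument for calibration.

This paper has three main findings.
\begin{enumerate}
\item {\em The conjectured concentration holds.} GPC learning rates give a posterior that concentrates at the rate which local empirical process theory gives for the empirical risk minimizer (Theorem~\ref{thm:gpc}).
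\item {\em GPC need not calibrate.} Its limiting coverage can be arbitrarily small, even for squared-error loss and Gaussian data (Theorem~\ref{thm:fail}).
\item {\em A modified bootstrap achieves both goals.} With weights $1+40\xi_i$, where the $\xi_i$ are standard normal, a single bootstrap quantile controls the error in all empirical risk differences at once (Theorem~\ref{thm:main}). This gives finite-sample coverage with no smoothness, convexity, margin, entropy or uniqueness assumption, and no loss in rate (Theorem~\ref{thm:rate}).
\end{enumerate}
The third result concerns M-estimation in general. The bootstrap is known to be inconsistent in many non-regular problems, and the usual repairs are tailored to the problem at hand. Here one fixed choice of weights gives valid confidence regions for every bounded loss.

Section~\ref{S:back} fixes notation and reviews related work. Section~\ref{S:gpc} analyzes GPC, and Section~\ref{S:finite} develops the modified calibration. Examples and the MCID application follow in Sections~\ref{S:ex} and \ref{S:mcid}, and Section~\ref{S:disc} discusses limitations. All proofs are in the appendix.

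\section{Background on calibrated Gibbs posteriors}
\label{S:back}

\subsection{Notation and definitions}

Let $U_1,\ldots,U_n$ be iid with distribution $P$ and empirical distribution $\PP_n$. A loss $\ell_\theta(u)$, with $P|\ell_\theta|<\infty$ for each $\theta\in\Theta$, has risk $R(\theta)=P\ell_\theta$ and empirical risk $R_n(\theta)=\PP_n\ell_\theta$. We take $\Theta$ to be a standard Borel space and $\ell$ to be jointly measurable, so that suprema over $\Theta$ are measurable after completion. We assume that $R$ is bounded below and that $R_n$ has a measurable minimizer $\that$. The {\em excess risk} and its empirical version are
\[ D(\theta)=R(\theta)-\inf R, \qquad \Delta_n(\theta)=R_n(\theta)-R_n(\that). \]
Where a risk minimizer is needed, $\ts$ denotes any one of them, and $f_\theta=\ell_\theta-\ell_{\ts}$. For weights $w\in\RR^n$, put
\[ R_n^w(\theta)=\frac1n\sum_{i=1}^n w_i\,\ell_\theta(U_i), \qquad T_n(w)=R_n^w(\that)-\inf_\theta R_n^w(\theta). \]
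Thus $T_n(w)$ is the bootstrap counterpart of $\Delta_n(\ts)$. Efron's bootstrap corresponds to multinomial weights. The symbols $\Pr$ and $\E$ refer to data and weights jointly, and a subscript indicates integration over the weights alone. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $x_-=\max(-x,0)$. Throughout, $0<\alpha\le 1/10$.

\begin{definition}
\label{def:gibbs}
Let the prior $\Pi$ have density $\pi$ with respect to a measure $\nu$. The {\em Gibbs posterior} $\Pi_n^\omega$ with learning rate $\omega$ has $\nu$-density $\pi_n^\omega\propto e^{-\omega nR_n}\pi$. Its {\em highest density credible region} is
\[ C_n^\omega=\bigl\{\theta:\Pi_n^\omega\{\vartheta:\pi_n^\omega(\vartheta)>\pi_n^\omega(\theta)\}<1-\alpha\bigr\}. \]
\end{definition}

In finite dimensions $\nu$ is usually Lebesgue measure. The choice $\nu=\Pi$ is available in any dimension. It makes $C_n^\omega$ a sublevel set of $R_n$ that shrinks as $\omega$ grows. Posteriors based on Efron's bootstrap samples are assumed to be proper, as they are for losses bounded below.

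\subsection{Learning rate calibration}

Let $\hat c_n(\omega)$ be the probability, given the data, that the region $C_n^\omega$ recomputed from an Efron bootstrap sample contains $\that$. GPC looks for a solution of $\hat c_n(\omega)=1-\alpha$. An exact solution need not exist or be unique, so we work with a set of approximate solutions.

\begin{definition}
The set of {\em GPC learning rates} is
\[ \Omega_n=\{\omega>0:\hat c_n(\omega')\le 1-\alpha/2 \text{ for all } \omega'>\omega\}. \]
\end{definition}

This set contains the largest solution, $\sup\{\omega:\hat c_n(\omega)\ge1-\alpha\}$, whenever that is positive and finite. If $\nu=\Pi$, then $\hat c_n$ is non-increasing, and $\Omega_n$ contains every $\omega$ that solves the equation to within $\alpha/2$.

\subsection{Relation to other work}

Existing concentration results for a random learning rate assume that its order of magnitude is suitable; see Syring and Martin (2023, Sec.~3.3) and, for parametric power posteriors, Ray et al.\ (2026). Our task is to deduce this from the calibration equation. The safe Bayesian method of Gr\"unwald (2012) adapts the learning rate for prediction, but does not aim at coverage. Wu and Martin (2023) compare such methods numerically.

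Bootstrapping the excess empirical risk has been justified in smooth problems (Spokoiny and Zhilova 2015; Cella and Martin 2022). Enlarging the bootstrap perturbation is the idea behind the rescaled and numerical bootstraps (D\"umbgen 1993; Hong and Li 2020). There the enlargement diverges with $n$, and the guarantees use a limit distribution and a known rate. Wild refitting (Wainwright 2025; Hu and Simchi-Levi 2025) rescales residuals to bound prediction error in finite samples, for squared-error and Bregman losses. Arlot et al.\ (2010) and Maillard and Saumard (2026) give non-asymptotic resampling bounds for suprema of empirical processes.

Two lines of work are closest to Theorem~\ref{thm:main}. The first compares empirical and true excess risks up to constant factors (Bartlett and Mehta 2006 is not needed here; see Bartlett and Mendelson 2006). In particular, Koltchinskii (2006) obtains a data-dependent comparison from a fixed point of local Rademacher complexities. That theory relies on Talagrand's inequality and uniformly bounded losses, a restriction stressed by van de Geer (2006). We obtain such a comparison from one bootstrap quantile, at its nominal level, and also for unbounded losses with no envelope.

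The second line builds confidence sets by sample splitting. Dey et al.\ (2024) get finite-sample coverage when the learning rate is known to satisfy an exponential moment condition. Takatsu and Kuchibhotla (2025) get dimension-free coverage of each fixed minimizer, together with adaptive rates. Our proof borrows their use of an independent pilot, but the split occurs only in the analysis. The region itself is a level set of the full-sample posterior, it covers all minimizers simultaneously, and it certifies its own excess risk.

\section{Asymptotic concentration rates}
\label{S:gpc}

\subsection{Objective}

We measure concentration by excess risk. The distribution, loss, parameter space and prior may change with $n$, provided that the constants in the conditions below do not. The level $\alpha$ is fixed in asymptotic statements.

\begin{definition}
The Gibbs posterior {\em concentrates at rate $\eps_n$ over} a random set $\Omega$ of learning rates if, for every $M_n\to\infty$,
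\[ \sup_{\omega\in\Omega}\Pi_n^\omega\{\theta:D(\theta)>M_n\eps_n\}\to0\quad\text{in probability}. \]
A supremum over the empty set is zero.
\end{definition}

\subsection{Conditions}

\subsubsection{Loss function}

\begin{condition}
\label{c:loss}
A risk minimizer $\ts$ exists, and there are $a\in(0,1)$, $b\in(0,1]$ and $\eps_n>0$ such that, for all $k\le n$ and $\delta\ge\eps_n$,
\[ V_k(\delta):=\E\sup_{D(\theta)\le\delta}\Bigl|\sum_{i=1}^k\{f_\theta(U_i)-D(\theta)\}\Bigr|\le n\eps_n\,(k/n)^b\,(\delta/\eps_n)^a. \]
\end{condition}

For $k=n$ this is the usual sufficient condition for $D(\that)=O_P(\eps_n)$; compare van der Vaart and Wellner (1996, Theorem~3.2.5). Smaller $k$ are included to handle bootstrap weights. In particular,
\begin{equation}
\label{eq:simple}
V_k(\delta)\le Ck^{1/2}\delta^a \quad\text{gives Condition~\ref{c:loss} with } b=\tfrac12,\ \ \eps_n=(C^2/n)^{1/(2-2a)}.
\end{equation}
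Some assumption on the accuracy of $\that$ is unavoidable, because GPC treats $\that$ as the truth. For example, if $\nu=\Pi$ and $\that$ minimizes the loss at every observation, then $\hat c_n\equiv1$ and the calibration equation has no solution.

\subsubsection{Prior distribution}

Write $H(s)=\Pi\{\theta:D(\theta)\le s\}$.

\begin{condition}
\label{c:prior}
$H(\eps_n)>0$, and there are $L>1$, $\Gamma\ge1$ and $\delta_n$, with $\delta_n/\eps_n\to\infty$, such that $I(s)=\log\{H(Ls)/H(s)\}$ satisfies
\[ I(s)\ge1\quad\text{and}\quad I(t)\le\Gamma I(s),\qquad\text{for }\eps_n\le s\le\delta_n\text{ and } t\ge s. \]
Moreover, the oscillation of $\log\pi$ on $\{D\le\delta_n\}$ tends to zero.
\end{condition}

The last requirement is automatic if $\nu=\Pi$. The rest says that prior mass grows steadily away from $\ts$. Unlike the usual prior mass condition, it does not bound $H(\eps_n)$ below by $e^{-Cn\eps_n}$.

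In a fixed problem with $\eps_n\to0$, the growth requirement holds for large $L$ and $\delta_n=\eps_n^{1/2}$ in two standard situations. If $H(s)\asymp s^p$ as $s\to0$, for some $p>0$, then $I$ is bounded and is at least 1 near zero. If $-\log H(s)\asymp s^{-p}$, as is typical in infinite dimensions, then $I(t)\le-\log H(s)\le2I(s)$ for small $s$ and $t\ge s$.

\subsection{Main results}

\begin{theorem}
\label{thm:gpc}
Suppose Condition~\ref{c:loss} holds.
\begin{itemize}
\item[(a)] Under Condition~\ref{c:prior}, the Gibbs posterior concentrates at rate $\eps_n$ over $\Omega_n$.
\item[(b)] Let the prior be arbitrary and $\nu=\Pi$. For every fixed $\lambda>1$ and $M_n\to\infty$, with probability tending to one,
\[ \sup_{\omega\in\Omega_n}\Pi_n^{\lambda\omega}\{\theta:D(\theta)>M_n\eps_n\}\le\alpha. \]
\end{itemize}
\end{theorem}

Part (a) is the conjecture. The idea of the proof is that the bootstrap need not be consistent to have the right order. The actual and the bootstrap empirical risks both follow $D$ up to a constant factor above the level $\eps_n$. So a learning rate that spreads the bootstrap posterior well beyond that level must over-cover, and GPC rejects it. Every larger learning rate gives concentration.

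Since the proof covers all learning rates above a deterministic threshold, it also applies when the bootstrap over-covers for every $\omega$ and the algorithm drifts upward. It is unchanged if $\hat c_n$ is computed from finitely many bootstrap samples.

Coverage is more delicate, because it depends on constants.

\begin{theorem}
\label{thm:fail}
Let $P=\nm(0,I_d)$, $\Theta=[0,1]^d$ and $\ell_\theta(u)=\frac12\|u-\theta\|^2$, so that $\ts=0$. Let $\Pi=\nu$ be uniform. Then
\[ \lim_{d\to\infty}\liminf_{n\to\infty}\Pr\bigl(\Omega_n\ne\emptyset,\text{ and }\ts\notin C_n^\omega\text{ for every }\omega\in\Omega_n\bigr)=1. \]
\end{theorem}

This is a multivariate form of the boundary example of Andrews (2000). Conditions~\ref{c:loss} and \ref{c:prior} hold with $\eps_n=2d/n$, and the loss is of sub-exponential type in the sense of Syring and Martin (2023). The posterior therefore concentrates at the parametric rate while its credible region almost always misses.

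\section{Finite-sample calibration}
\label{S:finite}

\subsection{The need for negative weights}

The region $\{\Delta_n\le t\}$ covers $\ts$ exactly when $t\ge\Delta_n(\ts)$. So we want weights for which $T_n(w)$ is never systematically smaller than $\Delta_n(\ts)$. In expectation, there is an exact answer.

\begin{proposition}
\label{p:neg}
Let the weights be independent of the data.
\begin{itemize}
\item[(a)] If they are iid with mean one and $\E\Delta_n(\ts)<\infty$, then, for every loss,
\[ \E T_n(w)\ge \E(w_1)_-\cdot\E\Delta_n(\ts). \]
\item[(b)] There is a sequence of problems, with bounded loss, finite $\Theta$ and unique $\ts$, in which $\Delta_n(\ts)\to1$ in probability and $T_n(w)=n^{-1}\sum_i(w_i)_-+o_P(1)$ whenever $n^{-1}\sum_iw_i=O_P(1)$.
\end{itemize}
\end{proposition}

Consequently, quantiles of $T_n(w)$ cannot give universally valid regions if the weights are non-negative. This rules out Efron's bootstrap, the Bayesian bootstrap and subsampling. For weights $1+\kappa\xi_i$ with standard normal $\xi_i$, validity requires $\E(1+\kappa\xi_1)_-\ge1$, hence $\kappa>3.6$. We show next that a larger constant is sufficient.

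\subsection{Main results}

\begin{condition}
\label{c:one}
One of the following holds.
\begin{itemize}
\item[(i)] $|\ell_\theta-\ell_{\theta'}|\le1$ for all $\theta,\theta'$, and $n\ge100$. In this case set $\tau_n=8n^{-1}\log(8/\alpha)$.
\item[(ii)] For some $\rho\ge1$, each $f=\ell_\theta-\ell_{\theta'}$ satisfies $P|f-Pf|^3\le\rho\,\{P(f-Pf)^2\}^{3/2}<\infty$, and $n\ge C_0\rho^2/\alpha^2$, where $C_0$ is an absolute constant. In this case set $\tau_n=0$.
\end{itemize}
\end{condition}

Any bounded loss satisfies (i) after rescaling. Case (ii) constrains one function at a time and says nothing about suprema over $\Theta$. The procedure does not use $\rho$.

\begin{definition}
\label{def:signed}
Let $\xi\sim\nm(0,I_n)$ be independent of the data, and let $\kappa=40$. Let $\hat q_n\in[0,\infty]$ be the $(1-\alpha)$-quantile of $T_n(\one+\kappa\xi)$ given the data. {\em Signed calibration} uses the threshold, region and learning rates
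\[ \hat t_n=\hat q_n+\tau_n,\qquad \Ct_n=\{\theta:\Delta_n(\theta)\le\hat t_n\},\qquad \widetilde\Omega_n=\{\omega\ge0:\Pi_n^\omega(\Ct_n)\ge1-\alpha\}. \]
\end{definition}

If $\Pi(\Ct_n)>0$, then $\omega\mapsto\Pi_n^\omega(\Ct_n)$ is continuous and increases to one, so $\tilde\omega_n=\min\widetilde\Omega_n$ exists. The set $\Ct_n$ is then a highest density region of $\Pi_n^{\tilde\omega_n}$, relative to $\nu=\Pi$. Its posterior probability is exactly $1-\alpha$, unless the prior already gives it more. Each bootstrap draw costs one minimization, and only the observed-data posterior has to be sampled.

\begin{theorem}
\label{thm:main}
Under Condition~\ref{c:one}, with probability at least $1-\alpha$,
\begin{equation}
\label{eq:main}
\bigl|(\PP_n-P)(\ell_\theta-\ell_{\theta'})\bigr|\le\tfrac13\{2\hat t_n+\Delta_n(\theta)+\Delta_n(\theta')\}\quad\text{for all }\theta,\theta'\in\Theta.
\end{equation}
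On this event, for all $\theta$,
\begin{equation}
\label{eq:iso}
\Delta_n(\theta)\le\tfrac32D(\theta)+\hat t_n\quad\text{and}\quad D(\theta)\le\tfrac43\Delta_n(\theta)+\tfrac23\hat t_n,
\end{equation}
and therefore
\[ \arg\min R\ \subseteq\ \Ct_n\ \subseteq\ \{\theta:D(\theta)\le2\hat t_n\}. \]
\end{theorem}

The first inclusion says that the credible region is a confidence region. The second is a finite-sample concentration bound with an observable radius: the calibrated posterior gives probability at least $1-\alpha$ to excess risks of at most $2\hat t_n$.

Here is a sketch of the proof. Given the data, the vectors $\xi$ with $T_n(\one+\kappa\xi)\le\hat q_n$ form a convex set of Gaussian measure at least $1-\alpha$. Such a set contains a ball, which bounds the empirical second moment of every loss difference. A fixed dilation of it also contains the contrast vectors of most half-splits of the sample, so two random halves agree about every loss difference. Now let one half choose the pair $(\theta,\theta')$ for which it is most misleading. For the other half this pair is fixed, so a one-dimensional inequality shows that the other half is accurate. Since the halves agree, the first cannot be very misleading. No union bound or concentration inequality for the supremum over $\Theta$ of the data process is involved.

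The next result shows that coverage costs nothing in rate.

\begin{theorem}
\label{thm:rate}
Suppose Condition~\ref{c:loss} holds. There is $C=C(a,b)$ such that, for every $s\ge\eps_n$,
\[ \hat q_n\le2s\quad\text{and}\quad\Ct_n\subseteq\{\theta:D(\theta)\le4s+2\tau_n\}, \]
except with probability at most $C\{\log(1/\alpha)\}^{1/2}\{(\eps_n/s)^{1-a}+n^{-1/2}\}$. If Condition~\ref{c:prior} also holds and $\tau_n=O(\eps_n)$, then the Gibbs posterior concentrates at rate $\eps_n$ over $\widetilde\Omega_n$.
\end{theorem}

Conditions~\ref{c:loss} and \ref{c:prior} affect only the rate. If they fail, the coverage guarantee stands.

\subsection{Extension to sieves}

When $\Theta$ is rich enough to fit the data perfectly, $\Ct_n$ is valid but large. The thresholds can then serve as penalties for choosing among nested sets $\Theta_1\subseteq\cdots\subseteq\Theta_J$, on each of which $R_n$ attains its minimum. Let $\hat t_{n,j}$ and $\Ct_{n,j}$ be computed on $\Theta_j$ at level $\alpha/J$, and choose
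\[ \hat\jmath\in\arg\min_j\Bigl\{\min_{\Theta_j}R_n+2\hat t_{n,j}\Bigr\}. \]
A Gibbs posterior on $\Theta_{\hat\jmath}$ is then calibrated to $\Ct_{n,\hat\jmath}$ as before.

\begin{theorem}
\label{thm:sieve}
Suppose Condition~\ref{c:one} holds with $\alpha/J$ in place of $\alpha$. With probability at least $1-\alpha$, the region $\Ct_{n,\hat\jmath}$ contains every minimizer of $R$ over $\Theta_{\hat\jmath}$, and
\[ \sup_{\theta\in\Ct_{n,\hat\jmath}}D(\theta)\le4\min_j\Bigl\{\inf_{\Theta_j}D+\hat t_{n,j}\Bigr\}. \]
\end{theorem}

The step from \eqref{eq:iso} to this inequality follows the argument for local Rademacher penalties on nested models (Koltchinskii 2006; Arlot and Bartlett 2011). Here the penalty is a bootstrap quantile and the loss is general. The resampling penalties of Arlot (2009) have much sharper guarantees, but for specially structured regression models.

\section{Examples}
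\label{S:ex}

In this section $\Theta\subset\RR^d$ is compact and convex, $\ts$ is an interior point, and the prior has a continuous, positive Lebesgue density. The measure $\nu$ may be either Lebesgue measure or $\Pi$.

\subsection{Mean and quantile regression}

\begin{asmp}
\label{a:reg}
$|\ell_\theta-\ell_{\theta'}|\le G\,\|\theta-\theta'\|$ with $PG^2<\infty$, and $D(\theta)\asymp\|\theta-\ts\|^2$.
\end{asmp}

\begin{proposition}
\label{p:reg}
Under Assumption~\ref{a:reg}, the Gibbs posterior concentrates at rate $\eps_n=n^{-1}$ over both $\Omega_n$ and $\widetilde\Omega_n$. Equivalently, the rate for $\|\theta-\ts\|$ is $n^{-1/2}$.
\end{proposition}

This covers linear quantile regression under the usual density and design conditions. It also covers least squares with bounded, non-degenerate covariates and only $PY^2<\infty$. For comparison, Syring and Martin (2023, Sec.~5.3.2), who allow a slowly growing parameter space, need more than two moments and a clipped loss, and obtain a slower rate.

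As for coverage, the check loss with bounded covariates falls under Condition~\ref{c:one}(i) after rescaling. Least squares falls under (ii), for large $n$, if the errors are non-degenerate, independent of the covariates, and have three moments. Indeed, the $L_3$ norm of a loss difference is then $\lesssim\|\theta-\theta'\|$, and conditioning on the covariates shows that its standard deviation is $\gtrsim\|\theta-\theta'\|$.

\subsection{Binary classification}

Let $U=(X_0,X,Y)$, with $X\in\RR^d$ and $Y\in\{0,1\}$. Let $\ell_\theta$ be the misclassification loss of the rule $1\{X_0+\theta^\top X>0\}$.

\begin{asmp}
\label{a:class}
$X$ is bounded, $X_0$ has a uniformly bounded conditional density given $X$, and $D(\theta)\gtrsim\|\theta-\ts\|^p$ for some $p\ge1$.
\end{asmp}

\begin{proposition}
\label{p:class}
Under Assumption~\ref{a:class}, Condition~\ref{c:loss} holds with $\eps_n\asymp n^{-p/(2p-1)}$. If $D(\theta)\asymp\|\theta-\ts\|^p$, then the Gibbs posterior concentrates at this rate over both $\Omega_n$ and $\widetilde\Omega_n$.
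\end{proposition}

Suppose $\ts$ is the Bayes rule and the probability that two rules disagree is of the order of their distance. Then a Tsybakov margin exponent $\gamma$ corresponds to $p=1+1/\gamma$, and the rate is $n^{-(1+\gamma)/(2+\gamma)}$, with no logarithmic factor. Neither calibration method uses $\gamma$. Syring and Martin (2023, Sec.~5.5.2) obtain the slower excess risk rate $n^{-2\gamma/(3+2\gamma)}$, up to logarithms, with a learning rate that depends on $\gamma$.

\section{Application: personalized MCID}
\label{S:mcid}

\subsection{Problem setup}

Each patient provides a diagnostic score $X$, a reported outcome $Y\in\{-1,1\}$ and a covariate $Z\in[0,1]$. A cutoff function $\theta$ predicts $Y=1$ when $X>\theta(Z)$, and $\ell_\theta$ indicates a wrong prediction. Let $\eta_z(x)=P(Y=1\mid X=x,Z=z)$.

Fix a radius $B_0$. Let $\Theta(\sigma)$ consist of the functions whose derivatives of orders $0,\ldots,k=\lceil\sigma\rceil-1$ are bounded by $B_0$, and whose $k$th derivative is $(\sigma-k)$-H\"older with constant $B_0$. These classes decrease as $\sigma$ increases. The loss is bounded, so Theorem~\ref{thm:main} applies for every $P$ and every $n\ge100$. Further assumptions are needed only to describe the size of the region.

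\subsection{Concentration rate result}

\begin{asmp}
\label{a:mcid}
\mbox{}
\begin{enumerate}
\item $X$ has a uniformly bounded conditional density given $Z$.
\item $2\eta_z(x)-1$ has the sign of $x-\ts(z)$, where $\ts\in\Theta(\sigma)$ and $\sigma>1$.
\item For some $\gamma\in(0,\infty]$, $P\{|2\eta_Z(X)-1|\le t\}\lesssim t^\gamma$. The case $\gamma=\infty$ means that $|2\eta_Z(X)-1|$ is bounded away from zero.
\end{enumerate}
\end{asmp}

\begin{proposition}
\label{p:mcid}
Suppose Assumption~\ref{a:mcid} holds, and put $\eps_n=n^{-(1+\gamma)/(2+\gamma+\gamma/\sigma)}$, read as $n^{-\sigma/(1+\sigma)}$ if $\gamma=\infty$.
\begin{itemize}
\item[(a)] If $\Theta=\Theta(\sigma)$, then $\hat t_n$ and $\sup_{\Ct_n}D$ are $O_P(\eps_n)$. For priors satisfying Condition~\ref{c:prior}, the Gibbs posterior concentrates at rate $\eps_n$ over both $\Omega_n$ and $\widetilde\Omega_n$.
\item[(b)] Suppose it is known only that $\sigma\in[\sigma_-,\sigma_+]\subset(1,\infty)$. Take $J=\lceil\log n\rceil$ and $\Theta_j=\Theta(\sigma_+-j(\sigma_+-\sigma_-)/J)$. For every $M_n\to\infty$, with probability at least $1-\alpha-o(1)$, every point of $\Ct_{n,\hat\jmath}$ has excess risk at most $M_n\eps_n\log\log n$.
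\end{itemize}
\end{proposition}

This $\eps_n$ is the minimax rate for smooth classification boundaries (Mammen and Tsybakov 1999; Tsybakov 2004). So part (a) gives a credible region that is valid in finite samples and has optimal size, without knowledge of $\gamma$. Syring and Martin (2023, Sec.~6) allow any $\sigma>0$, but treat only $\gamma=\infty$, with an extra factor $\log n$ and no coverage statement.

\section{Concluding remarks}
\label{S:disc}

A single data-driven learning rate can deliver both valid credible regions and fast concentration. The original calibration algorithm delivers the second under Conditions~\ref{c:loss} and \ref{c:prior}, but not always the first. Signed calibration delivers both.

The main limitation is the constant. The smallest universally valid $\kappa$ lies between $3.6$ and $40$. In smooth problems the width of the region is proportional to $\kappa$, so the value proved here is very conservative, and finding the best one is an open problem of practical interest. Negative weights can also make a convex minimization non-convex. Finally, after sieve selection the region covers the best element of the selected sieve, which need not be $\ts$. Some such restriction is to be expected, given the limits on adaptive confidence sets (Robins and van der Vaart 2006).

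\appendix

\section{Proofs of the main theorems}

\subsection{Preliminary results}

For $s>0$, define
\[ \cE^w(\theta)=R_n^w(\theta)-R_n^w(\ts),\qquad Z_s(w)=\sup_\theta\frac{|\cE^w(\theta)-D(\theta)|}{D(\theta)\vee s}. \]
If $Z_s(w)\le\frac12$, then, for all $\theta$,
\begin{equation}
\label{eq:close}
-\tfrac12s\le\cE^w(\theta)\le\tfrac32\{D(\theta)\vee s\}\quad\text{and}\quad D(\theta)\le s\vee2\cE^w(\theta).
\end{equation}
Since $\cE^\one(\that)\le0$, it follows that
\begin{equation}
\label{eq:close2}
Z_s(\one)\vee Z_s(w)\le\tfrac12\ \implies\ D(\that)\le s,\quad\cE^w(\that)\le\tfrac32s,\quad T_n(w)\le2s.
\end{equation}
The first lemma combines peeling with a multiplier inequality of the kind in Han and Wellner (2019).

\begin{lem}
\label{l:mult}
Assume Condition~\ref{c:loss}. Let $w_1,\ldots,w_n$ be identically distributed and jointly independent of the data, and put $\Lambda=\int_0^\infty\{\Pr(w_1>t)^b+\Pr(w_1<-t)^b\}\,dt$. For $s\ge\eps_n$,
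\[ \E\sup_\theta\frac{|n^{-1}\sum_iw_i\{f_\theta(U_i)-D(\theta)\}|}{D(\theta)\vee s}\le\frac{2^a\Lambda}{1-2^{a-1}}\Bigl(\frac{\eps_n}{s}\Bigr)^{1-a}. \]
\end{lem}

\begin{proof}
Write $w_i=\int_0^\infty\{1(w_i>t)-1(w_i<-t)\}\,dt$, and let $k_t^\pm=\#\{i:\pm w_i>t\}$. Condition on $w$ and then apply Jensen's inequality to $x\mapsto x^b$. For $\delta\ge\eps_n$, this gives
\[ \E\sup_{D\le\delta}\Bigl|\sum_iw_i\{f_\theta(U_i)-D(\theta)\}\Bigr|\le\int_0^\infty\E\{V_{k_t^+}(\delta)+V_{k_t^-}(\delta)\}\,dt\le\Lambda n\eps_n^{1-a}\delta^a. \]
Take $\delta=2^{j+1}s$, divide by $n2^js$, and sum over $j\ge0$.
\end{proof}

Efron's weights $W$ average to one and satisfy $\Pr(W_1\ge j)\le1/j!$. Hence
\begin{equation}
\label{eq:efron}
\E Z_s(\one)+\E Z_s(W)\le C(a,b)\,(\eps_n/s)^{1-a}.
\end{equation}

\begin{lem}
\label{l:gibbs}
Assume Condition~\ref{c:prior}. Let $\eps_n\le s\le u\le\delta_n$ and $Z_s(w)\le\frac12$. Put $\beta_0=I(u)/(4Lu)$, and let $\mu_\beta$ be the probability measure proportional to $e^{-\beta\cE^w}d\Pi$. There are numbers $r_k\to0$, depending only on $L$ and $\Gamma$, such that
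\[ \mu_\beta(D\le u)\le e^{-1/2}\ \text{ for }0\le\beta\le\beta_0,\qquad \mu_\beta(D>L^ku)\le r_k\ \text{ for }\beta\ge\beta_0. \]
\end{lem}

\begin{proof}
For $\beta\le\beta_0$, \eqref{eq:close} gives
\[ \mu_\beta(D\le u)\le\frac{H(u)e^{\beta u/2}}{H(Lu)e^{-3\beta Lu/2}}\le e^{-I(u)+2L\beta u}\le e^{-I(u)/2}. \]
The shell $\{L^ju<D\le L^{j+1}u\}$ has prior mass at most $H(u)e^{(j+1)\Gamma I(u)}$, and $\cE^w\ge L^ju/2$ on it. The normalizing constant is at least $H(u)e^{-3\beta u/2}$. So, for $\beta\ge\beta_0$ and $L^k\ge3$,
\[ \mu_\beta(D>L^ku)\le\sum_{j\ge k}\exp\Bigl[-I(u)\Bigl\{\frac{L^j-3}{8L}-(j+1)\Gamma\Bigr\}\Bigr]. \]
For large $k$ the terms in braces are positive, so $I(u)$ may be replaced by 1. This leaves the tail of a convergent series. For the remaining $k$, take $r_k=1$.
\end{proof}

The last lemma is due to Landau and Shepp (1970).

\begin{lem}
\label{l:LS}
Let $K\subseteq\RR^n$ be closed and convex, with $\Pr(\xi\in K)\ge\Phi(z)$ for some $z>0$. Then $K$ contains the centered ball of radius $z$, and $\Pr(\xi\in\lambda K)\ge\Phi(\lambda z)$ for all $\lambda\ge1$.
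\end{lem}

\begin{proof}
Every closed half-space containing $K$ has Gaussian measure at least $\Phi(z)$, so it contains the ball. By convexity, $\lambda K$ then contains the $(\lambda-1)z$-neighborhood of $K$. Apply the Gaussian isoperimetric inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gpc}}

Fix $M\ge1$ and put $s=M\eps_n$. Constants $C$ do not depend on $M$ or $n$.

(a) Take $u=6s$ and $\beta_0$ as in Lemma~\ref{l:gibbs}, and set $\omega_0=\beta_0/n$. Fix $k$ with $r_k\le1/4$, and take $n$ so large that $L^ku\le\delta_n$. Suppose $Z_s(\one)\vee Z_s(W)\le\frac12$. We claim that the bootstrap region at $\omega_0$ contains $\that$.

Consider any $\theta$ with $D(\theta)\le L^ku$ whose bootstrap posterior density exceeds that of $\that$. Let $o_n\to0$ be the oscillation in Condition~\ref{c:prior}. By \eqref{eq:close2} and $1/\beta_0\le24Ls$, for large $n$,
\[ \cE^W(\theta)<\cE^W(\that)+o_n/\beta_0\le\tfrac32s+24Ls\,o_n\le3s. \]
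Thus $D(\theta)\le u$, by \eqref{eq:close}. By Lemma~\ref{l:gibbs}, the points of higher density than $\that$ therefore have bootstrap posterior probability at most $e^{-1/2}+1/4<1-\alpha$. This proves the claim.

By \eqref{eq:efron}, $\E\{1-\hat c_n(\omega_0)\}\le CM^{a-1}$. So, by Markov's inequality, both $\hat c_n(\omega_0)>1-\alpha/2$ and $Z_s(\one)\le\frac12$ hold except with probability $CM^{a-1}$. The first implies $\Omega_n\subseteq[\omega_0,\infty)$. The second and Lemma~\ref{l:gibbs} give
\[ \sup_{\omega\ge\omega_0}\Pi_n^\omega(D>M_n\eps_n)\le r_{k_n}\to0,\qquad k_n=\lfloor\log_L\{M_n/(6M)\}\rfloor. \]
Letting $n\to\infty$ and then $M\to\infty$ proves (a).

(b) Put $\lambda'=\lambda^{1/2}$, and choose $\eta\in(0,\frac12]$ with $c=\lambda'(1-\eta)-(1+\eta)>0$. By \eqref{eq:efron}, except with probability $CM^{a-1}$, we have $Z_s(\one)\le\eta$ and $\Pr_W\{Z_s(W)>\eta\}<\alpha/2$.

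On this event, take $\omega\in\Omega_n$ and $\omega'=\lambda'\omega$. Since $\hat c_n(\omega')\le1-\alpha/2$, some bootstrap sample has $Z_s(W)\le\eta$ and a region that misses $\that$. Its posterior $\mu$ at rate $\omega'$ gives mass at least $1-\alpha$ to $\{\cE^W<\cE^W(\that)\}$. By \eqref{eq:close} and \eqref{eq:close2}, that set lies in $\{D\le3s\}$.

Now $d\Pi_n^{\lambda\omega}\propto e^{-n\omega'h}\,d\mu$, where $h=\lambda'\cE^\one-\cE^W$. On $\{D\le3s\}$ we have $h\le5\lambda's$. On the disjoint set $F=\{D>5\lambda's/c\}$ we have $h\ge cD>5\lambda's$. Hence
\[ \frac{\Pi_n^{\lambda\omega}(F)}{\Pi_n^{\lambda\omega}(D\le3s)}\le\frac{\mu(F)}{\mu(D\le3s)}\le\frac{\alpha}{1-\alpha}, \]
so $\Pi_n^{\lambda\omega}(F)\le\alpha$. For large $n$, $F$ contains $\{D>M_n\eps_n\}$. Again let $n\to\infty$ and then $M\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:fail}}

{\em A one-dimensional calculation.} Let $Q_z$ be $\nm(z,\omega^{-1})$ conditioned on $[0,\infty)$, and let $e(h,z)=\frac12\{(h-z)^2-z_-^2\}$. With $t=\omega^{1/2}z$, the second moment of a truncated normal gives
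\[ \int e(h,z)\,Q_z(dh)=\frac1{2\omega}\Bigl\{1-\frac{t\varphi(t)}{\Phi(t)}-t_-^2\Bigr\}. \]
Pairing $t$ with $-t$, the average of this over $z\sim\nm(0,v)$ is $\psi(v\omega)/\omega$, where
\[ \psi(x)=\tfrac12+\tfrac14\E\zeta(x^{1/2}|\xi_1|),\qquad \zeta(t)=-t\,\frac{d}{dt}\log\{\Phi(t)\Phi(-t)e^{t^2/2}\}. \]
We use an identity of Owen (1956), which can be checked by differentiation:
\[ \Phi(t)\Phi(-t)e^{t^2/2}=\frac1\pi\int_0^1\frac{e^{-t^2x^2/2}}{1+x^2}\,dx. \]
It shows that $\zeta(t)$ is the second moment of the density proportional to $e^{-y^2/2}(1+y^2/t^2)^{-1}$ on $[0,t]$. These densities increase strictly with $t$ in the likelihood ratio order, and they lie below the half-normal in that order. So $\zeta$ is strictly increasing, with values in $[0,1]$. Therefore $\psi$ is continuous and strictly increasing, with values in $[\frac12,\frac34]$. Choose $\omega\in[2,3]$ with $\omega/4=\{\psi(\omega)+\psi(2\omega)\}/2$. Then
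\begin{equation}
\label{eq:gap}
\psi(\omega)/\omega<\tfrac14<\psi(2\omega)/\omega.
\end{equation}
Keep this $\omega$ fixed.

{\em The limit in $n$.} Let $Z=n^{1/2}\bar U$, and let $Z+Y_n$ be its bootstrap version. By the bootstrap central limit theorem, $(Z,Y_n)$ converges in law to a pair $(Z,Y)$ of independent $\nm(0,I_d)$ vectors. In the coordinates $h=n^{1/2}\theta$, the posterior is $\nm(Z,\omega^{-1}I_d)$ conditioned on $[0,n^{1/2}]^d$. The empirical risk minimizer is $Z_+$ with probability tending to one. Define the continuous function
\[ p(z,h_0)=(Q_{z_1}\times\cdots\times Q_{z_d})\{h:\|h-z\|<\|h_0-z\|\}. \]
Its analogue for the cube $[0,n^{1/2}]^d$ converges to it locally uniformly. By Definition~\ref{def:gibbs} and Markov's inequality,
\[ \limsup_n\Pr(\ts\in C_n^\omega)\le\frac{1-\E p(Z,0)}{\alpha},\qquad \limsup_n\E\{1-\hat c_n(\omega)\}\le\frac{\E p(Z+Y,Z_+)}{1-\alpha}. \]

{\em The limit in $d$.} The quantity $\E p(Z,0)$ is the probability that $\sum_j\{e(h_j,Z_j)-e(0,Z_j)\}<0$, where $h_j\sim Q_{Z_j}$. The summands are iid, with mean $\psi(\omega)/\omega-\frac14$. Similarly, $\E p(Z+Y,Z_+)$ is the probability that a sum of $d$ iid terms is negative. These terms have mean $\psi(2\omega)/\omega-\frac14$, because
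\[ \E e((Z_1)_+,Z_1+Y_1)=\tfrac12\{\E((Z_1)_--Y_1)^2-\E(Z_1+Y_1)_-^2\}=\tfrac12(\tfrac32-1)=\tfrac14. \]
By \eqref{eq:gap} and the law of large numbers, both upper limits above vanish as $d\to\infty$. So, with probability tending to one in the iterated limit, $\ts\notin C_n^\omega$ and $\hat c_n(\omega)>1-\alpha/2$. The latter forces $\Omega_n\subseteq[\omega,\infty)$, and the regions shrink as the learning rate grows.

It remains to show that $\Omega_n$ is non-empty. For all large enough learning rates, $\hat c_n$ equals the conditional probability that the bootstrap minimizer is $\that$. The mean of this probability has upper limit at most $\Pr\{(Z+Y)_+=Z_+\}\le2^{-d}$. Hence $\limsup_n\Pr(\Omega_n=\emptyset)\le2^{1-d}$. \qed

\subsection{Proof of Proposition~\ref{p:neg}}

(a) Let $S(w)=\sup_\theta\{-\cE^w(\theta)\}$, so that $S(\one)=\Delta_n(\ts)$ and $T_n(w)=S(w)+\cE^w(\that)$. Averaging first over the weights gives $\E T_n(w)=\E S(w)-\E S(\one)$.

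Given $w$, integrate out the observations with $w_i<0$ inside the supremum. They contribute $n^{-1}\sum_i(w_i)_-D(\theta)\ge0$, so $\E S(w)\ge\E S(w_+)$ by Jensen's inequality. Integrating out $w$ in the same way gives $\E S(w_+)\ge\E(w_1)_+\,\E S(\one)$. Finally, $\E(w_1)_+-1=\E(w_1)_-$.

(b) Let $P$ be uniform on $\{1,\ldots,n^3\}$, let $\Theta$ consist of the subsets with at most $n$ elements, and put $\ell_\theta(u)=1(u\notin\theta)+2|\theta|/n^3$. Then $R(\theta)=1+|\theta|/n^3$, so $\ts=\emptyset$. With probability tending to one, the observations are distinct. In that case $\that$ is the set of observations, and $\Delta_n(\ts)=1-2/n^2$. The second term of the loss contributes $O_P(n^{-2})$ to $R_n^w$, uniformly in $\theta$. The weighted first term vanishes at $\that$ and has minimum $-n^{-1}\sum_i(w_i)_-$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Put $z=\Phi^{-1}(1-\alpha)$ and $x=\{2\log(8/\alpha)\}^{1/2}$. Then $z^2\ge1.64$ and
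\begin{equation}
\label{eq:xz}
x\le2.4\,z.
\end{equation}
Indeed, \eqref{eq:xz} says that $\Phi(-z)e^{2.88z^2}\ge8$. This holds at $\alpha=1/10$, and the left side increases in $z\ge1$ because $\varphi(z)/\Phi(-z)\le z+1/z$. We take $C_0\ge1$, so that $n\ge100$ in both cases of Condition~\ref{c:one}. Let $m=\lfloor n/2\rfloor\ge0.495n$.

\medskip
{\em Step 1: a single function.} We show that, for any fixed $f=\ell_\theta-\ell_{\theta'}$ and any $k\ge m$,
\begin{equation}
\label{eq:single}
S:=\sum_{i=1}^k\{f(U_i)-Pf\}\le x\Bigl\{\sum_{i=1}^kf(U_i)^2\Bigr\}^{1/2}+\tfrac23m\tau_n
\end{equation}
except with probability at most $\alpha/4$.

In case (i), let $V=kPf^2$. Bernstein's inequality (Boucheron et al.\ 2013, Theorem~2.10) gives $S\le xV^{1/2}+x^2/6$, except with probability $e^{-x^2/2}=\alpha/8$. Independent $Y_i\ge0$ satisfy
\[ \Pr\Bigl\{\sum_i(Y_i-\E Y_i)<-t\Bigr\}\le\exp\Bigl\{-\frac{t^2}{2\sum_i\E Y_i^2}\Bigr\}, \]
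as follows from $e^{-y}\le1-y+y^2/2$. Since $Pf^4\le Pf^2$, we get $\sum_if(U_i)^2\ge V-xV^{1/2}$, except with probability $\alpha/8$. This implies $V^{1/2}\le\{\sum_if(U_i)^2\}^{1/2}+x$. Combining the two bounds proves \eqref{eq:single}, because $\tau_n=4x^2/n$ gives $\frac76x^2\le\frac23m\tau_n$.

In case (ii), put $Y_i=f(U_i)-Pf$, which we may assume is non-degenerate. The Berry--Esseen bound for self-normalized sums (Bentkus and G\"otze 1996; Shao 2005) states that, for an absolute constant $C$ and all $y>0$,
\[ \Pr\Bigl\{S>y\Bigl(\sum_iY_i^2\Bigr)^{1/2}\Bigr\}\le\Phi(-y)+C\rho k^{-1/2}. \]
We have $\sum_if(U_i)^2\ge\sum_iY_i^2-S^2/k$. So failure of \eqref{eq:single} implies the event on the left, with $y^2=x^2/(1+x^2/k)$. If $C_0$ is large enough, then $k\ge x^4$ and $C\rho k^{-1/2}\le\alpha/8$. Hence $y^2\ge x^2-1$ and $\Phi(-y)\le\frac12e^{-y^2/2}\le\alpha/8$, as required.

\medskip
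{\em Step 2: the geometry of the bootstrap quantile.} Fix the data and assume $\hat q_n<\infty$, since otherwise \eqref{eq:main} is trivial. Put
\[ g_\theta=\ell_{\that}-\ell_\theta,\qquad v(\theta)=\{\hat q_n+\Delta_n(\theta)\}/\kappa. \]
Since $\PP_ng_\theta=-\Delta_n(\theta)$, the set
\[ K=\{y:T_n(\one+\kappa y)\le\hat q_n\}=\Bigl\{y:\frac1n\sum_iy_ig_\theta(U_i)\le v(\theta)\text{ for all }\theta\Bigr\} \]
is closed and convex, and $\Pr_\xi(\xi\in K)\ge\Phi(z)$. By Lemma~\ref{l:LS} it contains the ball of radius $z$, so
\begin{equation}
\label{eq:var}
\Bigl\{\sum_{i=1}^ng_\theta(U_i)^2\Bigr\}^{1/2}\le nv(\theta)/z\quad\text{for all }\theta.
\end{equation}
Let $N(y)=\inf\{\lambda>0:y\in\lambda K\}$, a finite convex function. For $\lambda\ge1$, the same lemma and the monotonicity of Mills' ratio give
\[ \Pr\nolimits_\xi\{N(\xi)>\lambda\}\le\Phi(-\lambda z)\le\alpha e^{-(\lambda^2-1)z^2/2}. \]
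Integrating over $\lambda\ge1.7$, we obtain
\begin{equation}
\label{eq:tail}
\E_\xi\{N(\xi)-1.7\}_+\le\alpha\,\frac{e^{-0.945z^2}}{1.7z^2}\le0.08\,\alpha.
\end{equation}

\medskip
{\em Step 3: two random halves agree.} Let $A$ index the $m$ largest coordinates of $\xi$, and let $B$ be its complement. Then $A$ is independent of the data. Write $\PP_A$ and $\PP_B$ for the two empirical distributions. By permutation symmetry, $\E(\xi\mid A)$ is constant on $A$, is constant on $B$, and has coordinates summing to zero. Thus
\[ y_A:=\E(\xi\mid A)=\mu\Bigl(\frac{\one_A}{|A|}-\frac{\one_B}{|B|}\Bigr),\qquad\mu=\E\sum_{i\in A}\xi_i. \]
To bound $\mu$, let $n_+$ count the positive coordinates. Using only the signs, choose $m$ indices with as many positive coordinates as possible. Given the signs, their sum has mean $(2/\pi)^{1/2}\{m-2(m-n_+)_+\}$. Also, $\E(m-n_+)_+\le\frac12\E|n_+-n/2|\le n^{1/2}/4$. Hence
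\[ \mu\ge(2\pi)^{-1/2}(n-1-n^{1/2})\ge0.35\,n. \]
By conditional Jensen, \eqref{eq:tail} and Markov's inequality, $\Pr_\xi\{N(y_A)>2.1\}\le0.08\alpha/0.4<\alpha/4$. The same holds for $-y_A$, since $-\xi$ is also standard normal. If both $y_A$ and $-y_A$ lie in $2.1K$, then, as $2.1/0.35=6$,
\begin{equation}
\label{eq:agree}
|(\PP_A-\PP_B)g_\theta|\le6v(\theta)\quad\text{for all }\theta.
\end{equation}
So \eqref{eq:agree} fails with probability at most $\alpha/2$.

\medskip
{\em Step 4: each half checks the other.} For an empirical distribution $Q$, define
\[ \Psi_Q(\theta,\theta')=(Q-P)(\ell_\theta-\ell_{\theta'})-\tfrac13Q(\ell_\theta+\ell_{\theta'}). \]
Suppose that \eqref{eq:agree} holds, and that $f=\ell_\theta-\ell_{\theta'}=g_{\theta'}-g_\theta$ satisfies \eqref{eq:single} on the observations in $B$. Write $\bar v=v(\theta)+v(\theta')$. By \eqref{eq:var} and \eqref{eq:xz},
\[ (\PP_B-P)f\le2.4\,(n/m)\,\bar v+\tfrac23\tau_n\le5\bar v+\tfrac23\tau_n. \]
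Then \eqref{eq:agree} gives $(\PP_A-P)f\le11\bar v+\frac23\tau_n$. It also gives
\[ \PP_Ag_\theta=\PP_ng_\theta+\frac{|B|}{n}(\PP_A-\PP_B)g_\theta\le-\Delta_n(\theta)+6v(\theta), \]
and likewise for $\theta'$. Since $13/\kappa\le1/3$, we conclude that
\begin{align}
\Psi_{\PP_A}(\theta,\theta')+\tfrac23\PP_A\ell_{\that}&=(\PP_A-P)f+\tfrac13\PP_A(g_\theta+g_{\theta'})\notag\\
&\le13\bar v-\tfrac13\{\Delta_n(\theta)+\Delta_n(\theta')\}+\tfrac23\tau_n\le\tfrac23\hat t_n. \label{eq:pair}
\end{align}

Let $F_A$ be the event that \eqref{eq:agree} holds but $\sup\Psi_{\PP_A}+\frac23\PP_A\ell_{\that}>\frac23\hat t_n$. Condition on $A$ and on $(U_i)_{i\in A}$. This fixes the function $\Psi_{\PP_A}$, while the observations in $B$ remain iid from $P$. Choose a sequence of pairs along which $\Psi_{\PP_A}$ tends to its supremum, which may be infinite.

On $F_A$, inequality \eqref{eq:pair} fails for all but finitely many of these pairs. Hence \eqref{eq:single} fails on $B$ for all but finitely many of them. By Step~1 and Fatou's lemma, this has conditional probability at most $\alpha/4$. So $\Pr(F_A)\le\alpha/4$. The same argument applies with $A$ and $B$ exchanged.

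\medskip
{\em Step 5: conclusion.} With probability at least $1-\alpha/2-2(\alpha/4)=1-\alpha$,
\[ \Psi_Q(\theta,\theta')+\tfrac23Q\ell_{\that}\le\tfrac23\hat t_n\quad\text{for all $\theta,\theta'$ and for }Q=\PP_A,\PP_B. \]
The left side is affine in $Q$, so the inequality also holds for the mixture $\PP_n$. Together with the exchange of $\theta$ and $\theta'$, this is \eqref{eq:main}, an event that depends only on the data.

Taking $\theta'=\that$ in \eqref{eq:main} gives $\Delta_n(\theta)\le D(\theta)+\frac13\{2\hat t_n+\Delta_n(\theta)\}$, which is the first half of \eqref{eq:iso}. For any $\theta'$, \eqref{eq:main} also gives
\[ R(\theta)-R(\theta')\le\tfrac43\Delta_n(\theta)-\tfrac23\Delta_n(\theta')+\tfrac23\hat t_n, \]
which yields the second half. The two inclusions follow from \eqref{eq:iso}. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

Define the seminorm $N_0(y)=\sup_\theta|\cE^y(\theta)|/\{D(\theta)\vee s\}$, so that
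\[ Z_s(\one+\kappa\xi)\le Z_s(\one)+\kappa N_0(\xi). \]
Lemma~\ref{l:mult} and $\E|\bar\xi|\le n^{-1/2}$ give $\E N_0(\xi)\le C(\eps_n/s)^{1-a}+n^{-1/2}$. Given the data, the closed convex set $\{N_0\le4\E_\xi N_0\}$ has Gaussian measure at least $3/4$. By Lemma~\ref{l:LS}, the conditional $(1-\alpha)$-quantile of $N_0(\xi)$ is at most $9\{\log(1/\alpha)\}^{1/2}\E_\xi N_0$. By Markov's inequality, the event
\[ Z_s(\one)+9\kappa\{\log(1/\alpha)\}^{1/2}\E_\xi N_0\le\tfrac12 \]
fails with at most the stated probability. On this event, $Z_s(\one+\kappa\xi)\le\frac12$ with conditional probability at least $1-\alpha$, so $\hat q_n\le2s$ by \eqref{eq:close2}. Any $\theta\in\Ct_n$ then has $\cE^\one(\theta)\le2s+\tau_n$, and \eqref{eq:close} gives $D(\theta)\le4s+2\tau_n$.

For the last claim, take $s=M\eps_n\ge\tau_n$ and $u=6s$. On the same event, $\Ct_n\subseteq\{D\le u\}$. By Lemma~\ref{l:gibbs}, for large $n$, $\Pi_n^\omega(\Ct_n)\le e^{-1/2}<1-\alpha$ whenever $n\omega\le\beta_0$. So every $\omega\in\widetilde\Omega_n$ has $n\omega>\beta_0$, and the second bound of the lemma applies. Conclude as in the proof of Theorem~\ref{thm:gpc}(a). \qed

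\subsection{Proof of Theorem~\ref{thm:sieve}}

With probability at least $1-\alpha$, Theorem~\ref{thm:main} holds on every $\Theta_j$. Write $t_j=\hat t_{n,j}$, $m_j=\min_{\Theta_j}R_n$, $D_j=\inf_{\Theta_j}D$ and $k=\hat\jmath$. Coverage is immediate. Fix $j$ with $t_j<\infty$ and $\theta\in\Ct_{n,k}$, and recall that $m_k+2t_k\le m_j+2t_j$.

If $k\ge j$, apply the first half of \eqref{eq:iso} on $\Theta_k$ to the points of $\Theta_j$. This gives $m_j-m_k\le\frac32D_j+t_k$, so $t_k\le2t_j+\frac32D_j$. Hence $D(\theta)\le D_k+2t_k\le4D_j+4t_j$.

If $k<j$, then $\theta\in\Theta_j$ and $R_n(\theta)-m_j\le t_k+m_k-m_j\le2t_j$. The second half of \eqref{eq:iso} on $\Theta_j$ gives $D(\theta)\le D_j+\frac{10}3t_j$. \qed

\section{Proofs for the examples}

Theorem and lemma numbers marked VW refer to van der Vaart and Wellner (1996). In all three examples $n\eps_n\gtrsim1$, so $\tau_n=O(\eps_n)$.

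\subsection{Proof of Proposition~\ref{p:reg}}

The class $\{f_\theta:D(\theta)\le\delta\}$ is Lipschitz in a $d$-dimensional parameter that ranges over a ball of radius $C\delta^{1/2}$. It has envelope $C\delta^{1/2}G$. The bracketing bound for such classes and the corresponding maximal inequality (VW, Theorems~2.7.11 and 2.14.2) give $V_k(\delta)\lesssim(k\delta)^{1/2}$. So \eqref{eq:simple} applies with $a=1/2$.

Also $H(s)\asymp s^{d/2}$ near zero, and $\pi$ is continuous and positive at $\ts$, so Condition~\ref{c:prior} holds. Apply Theorems~\ref{thm:gpc} and \ref{thm:rate}. \qed

\subsection{Proof of Proposition~\ref{p:class}}

If $D(\theta)\le\delta$, then $\|\theta-\ts\|\lesssim\delta^{1/p}$, and so
\[ |f_\theta|\le1\{|X_0+X^\top\ts|\le C\delta^{1/p}\}. \]
This envelope has $L_2(P)$ norm $\lesssim\delta^{1/(2p)}$. The $f_\theta$ form a VC class, so VW, Theorems~2.6.7 and 2.14.1, give $V_k(\delta)\lesssim k^{1/2}\delta^{1/(2p)}$. Now \eqref{eq:simple} gives the rate.

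Under the two-sided bound, $H(s)\asymp s^{d/p}$ near zero, and Condition~\ref{c:prior} holds as before. \qed

\subsection{Proof of Proposition~\ref{p:mcid}}

(a) Put $p=1+1/\gamma$ and $r=1/\sigma<1$, so that $\eps_n=n^{-p/(2p-1+r)}$. The margin condition implies $Pf_\theta^2\lesssim D(\theta)^{1/p}$ (Tsybakov 2004, Proposition~1).

The sup-norm entropy of $\Theta(\sigma)$ at scale $t$ is $\lesssim t^{-r}$ (VW, Theorem~2.7.1). Cutoffs within $t$ of a given cutoff change the loss only on a common set of probability $\lesssim t$. So the $L_2(P)$ bracketing entropy of $\{f_\theta\}$ at scale $t$ is $\lesssim t^{-2r}$. By VW, Lemma~3.4.2, the subclass with $Pf_\theta^2<t^2$, for $t\lesssim1$, satisfies
\[ \E\sup\Bigl|\sum_{i=1}^k\{f_\theta(U_i)-Pf_\theta\}\Bigr|\lesssim k^{1/2}t^{1-r}\{1+k^{-1/2}t^{-1-r}\}. \]
Since $D\le1$, it suffices to consider $\delta\le1$. Taking $t^2=C\delta^{1/p}\vee k^{-1/(1+r)}$ gives
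\[ V_k(\delta)\lesssim k^{1/2}\delta^a+k^b,\qquad a=\frac{1-r}{2p},\quad b=\frac r{1+r}<\frac12. \]
Here $\eps_n^{1-a}=n^{-1/2}$, and $n^b\le n\eps_n$ because $p\ge1$. So Condition~\ref{c:loss} holds for a constant multiple of $\eps_n$. Apply Theorems~\ref{thm:gpc} and \ref{thm:rate}.

(b) Choose the largest grid smoothness that does not exceed $\sigma$, and let $j$ be its index. Then $\ts\in\Theta_j$. This smoothness is within $O(1/\log n)$ of $\sigma$, so its rate is $O(\eps_n)$. The entropy constant depends on the smoothness only through the number of derivatives, and $r$ stays in a compact subset of $(0,1)$. Hence the constants in part (a) are uniform over $[\sigma_-,\sigma_+]$.

Condition~\ref{c:loss} is preserved when $a$ is increased or $b$ is decreased. So it holds on $\Theta_j$ with $a=1/2$ and $b=1/(1+\sigma_+)$. Theorem~\ref{thm:rate}, at level $\alpha/J$, now gives $\hat t_{n,j}=O_P\{\eps_n\log(J/\alpha)\}$. Apply Theorem~\ref{thm:sieve}. \qed

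\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Andrews, D.~W.~K. (2000). Inconsistency of the bootstrap when a parameter is on the boundary of the parameter space. {\em Econometrica}, 68:399--405.
\item Arlot, S. (2009). Model selection by resampling penalization. {\em Electron. J. Stat.}, 3:557--624.
\item Arlot, S. and Bartlett, P.~L. (2011). Margin-adaptive model selection in statistical learning. {\em Bernoulli}, 17:687--713.
\item Arlot, S., Blanchard, G., and Roquain, E. (2010). Some nonasymptotic results on resampling in high dimension, I: Confidence regions. {\em Ann. Statist.}, 38:51--82.
\item Bartlett, P.~L. and Mendelson, S. (2006). Empirical minimization. {\em Probab. Theory Related Fields}, 135:311--334.
\item Bentkus, V. and G\"otze, F. (1996). The Berry--Esseen bound for Student's statistic. {\em Ann. Probab.}, 24:491--503.
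\item Bissiri, P.~G., Holmes, C.~C., and Walker, S.~G. (2016). A general framework for updating belief distributions. {\em J. R. Stat. Soc. B}, 78:1103--1130.
\item Boucheron, S., Lugosi, G., and Massart, P. (2013). {\em Concentration Inequalities}. Oxford University Press.
\item Cella, L. and Martin, R. (2022). Direct and approximately valid probabilistic inference on a class of statistical functionals. {\em Internat. J. Approx. Reason.}, 151:205--224.
\item Dey, N., Martin, R., and Williams, J.~P. (2024). Generalized universal inference on risk minimizers. arXiv:2402.00202.
\item D\"umbgen, L. (1993). On nondifferentiable functions and the bootstrap. {\em Probab. Theory Related Fields}, 95:125--140.
\item Gr\"unwald, P. (2012). The safe Bayesian: learning the learning rate via the mixability gap. In {\em Algorithmic Learning Theory}, 169--183.
\item Gr\"unwald, P. and Mehta, N. (2020). Fast rates for general unbounded loss functions: from ERM to generalized Bayes. {\em J. Mach. Learn. Res.}, 21(56):1--80.
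\item Han, Q. and Wellner, J.~A. (2019). Convergence rates of least squares regression estimators with heavy-tailed errors. {\em Ann. Statist.}, 47:2286--2319.
\item Hong, H. and Li, J. (2020). The numerical bootstrap. {\em Ann. Statist.}, 48:397--412.
\item Hu, H. and Simchi-Levi, D. (2025). Perturbing the derivative: wild refitting for model-free evaluation of machine learning models under Bregman losses. arXiv:2509.02476.
\item Koltchinskii, V. (2006). Local Rademacher complexities and oracle inequalities in risk minimization. {\em Ann. Statist.}, 34:2593--2656.
\item Landau, H.~J. and Shepp, L.~A. (1970). On the supremum of a Gaussian process. {\em Sankhy\=a A}, 32:369--378.
\item Maillard, G. and Saumard, A. (2026). Concentration of the bootstrap empirical process, with applications to statistical inference. arXiv:2603.29415.
\item Mammen, E. and Tsybakov, A.~B. (1999). Smooth discrimination analysis. {\em Ann. Statist.}, 27:1808--1829.
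\item Owen, D.~B. (1956). Tables for computing bivariate normal probabilities. {\em Ann. Math. Statist.}, 27:1075--1090.
\item Ray, R., Avella Medina, M., and Rush, C. (2026). Statistical guarantees for data-driven posterior tempering. arXiv:2601.09122.
\item Robins, J. and van der Vaart, A. (2006). Adaptive nonparametric confidence sets. {\em Ann. Statist.}, 34:229--253.
\item Shao, Q.-M. (2005). An explicit Berry--Esseen bound for Student's $t$-statistic via Stein's method. In {\em Stein's Method and Applications}, 143--155. World Scientific.
\item Spokoiny, V. and Zhilova, M. (2015). Bootstrap confidence sets under model misspecification. {\em Ann. Statist.}, 43:2653--2675.
\item Syring, N. and Martin, R. (2019). Calibrating general posterior credible regions. {\em Biometrika}, 106:479--486.
\item Syring, N. and Martin, R. (2023). Gibbs posterior concentration rates under sub-exponential type losses. {\em Bernoulli}, 29:1080--1108. Section numbers refer to arXiv:2012.04505.
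\item Takatsu, K. and Kuchibhotla, A.~K. (2025). Honest inference for stochastic optimization. arXiv:2501.07772.
\item Tsybakov, A.~B. (2004). Optimal aggregation of classifiers in statistical learning. {\em Ann. Statist.}, 32:135--166.
\item van de Geer, S. (2006). Discussion of Koltchinskii (2006). {\em Ann. Statist.}, 34:2688--2696.
\item van der Vaart, A.~W. and Wellner, J.~A. (1996). {\em Weak Convergence and Empirical Processes}. Springer.
\item Wainwright, M.~J. (2025). Wild refitting for black box prediction. arXiv:2506.21460.
\item Wu, P.-S. and Martin, R. (2023). A comparison of learning rate selection methods in generalized Bayesian inference. {\em Bayesian Anal.}, 18:105--132.
\item Zhang, T. (2006). Information-theoretic upper and lower bounds for statistical estimation. {\em IEEE Trans. Inform. Theory}, 52:1307--1321.
\end{list}

\end{document}
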